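\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\uc}{\underline{c}}
\newcommand{\oc}{\overline{c}}

\begin{document}
\title[Competition in bounded shifting habitats]{Survival of competing species\\ in wide bounded shifting habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which competitors survive climate change when their favorable habitats are bounded, wide, and move at a constant speed $s$. For the two-species Lotka-Volterra system, with arbitrary coefficients and habitat shapes, we compute two thresholds from the front speeds of the homogeneous system. Below the first one a species always survives, above the second one it always goes extinct, and in between both outcomes occur. For wide habitats, this answers a question of Giletti and Guo. We then treat any number of species competing for one resource, where there is no comparison principle. With equal diffusivities and niches ordered along a gradient, an explicit recursion gives the survivors and their ranges. For quadratic niches, at most $1+C/s$ species survive, however many were present. With equal habitats and arbitrary diffusivities, the species with the largest Fisher-KPP speed excludes all the others.
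\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the competition system
\begin{equation}\label{P}
\begin{cases}
u_t=d_1u_{xx}+r_1u[\alpha_1(\ep(x-st))-u-av], & x\in\bR,\ t>0,\\
v_t=d_2v_{xx}+r_2v[\alpha_2(\ep(x-st))-bu-v], & x\in\bR,\ t>0,
\end{cases}
\end{equation}
and with an analogue for $N$ species. All the constants are positive, and $s$ is the speed of the climate change. Each $\alpha_i$ is a bounded Lipschitz function with
\begin{equation}\label{al}
\limsup_{|y|\to\infty}\alpha_i(y)<0 .
\end{equation}
The favorable habitats are therefore bounded. Their width is of order $1/\ep$, and we take $\ep$ small, so that the climate varies little over the distance traveled by one individual.

Competition in a bounded moving habitat was introduced by Potapov and Lewis~\cite{PL}, who showed that the motion can open a niche for an otherwise excluded invader. For one species, survival is decided by a principal eigenvalue~\cite{BDNZ}. For two species in a fixed bounded domain with $ab\le1$, He and Ni~\cite{HN} proved that the linear stability of the semi-trivial states decides the outcome. This classification was extended to problems with a drift under proportionality or smallness conditions~\cite{ZX,ZTX}. For unbounded shifting habitats we refer to~\cite{BDD,YWZ} and to the survey~\cite{LWY}. Recently Giletti and Guo~\cite{GG} treated the strong-weak case $a<1<b$ with $\alpha_i(-\infty)<0<\alpha_i(+\infty)$. They found a range of speeds in which the outcome is not determined by the speeds alone. They also raised the question of bounded habitats, and pointed to nonlinear effects as the obstacle.

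The works closest to ours come from river ecology, where a current plays the role of $s$. Lutscher, McCauley and Lewis~\cite{LML} proposed that a range ends where the local invasion speed equals the speed of the current, and explored this for two competitors with linear speeds and simulations. Lam, Lou and Lutscher~\cite{LLL} located the range limits rigorously for one species, including the influence of upstream sources. The underlying distinction between convective and absolute instability, linear or nonlinear, is familiar in physics~\cite{Ch}; see also~\cite{GKSV}. For many species, extinctions caused jointly by competition and climate change were observed numerically in~\cite{UTS}. We know of no previous survival criterion for \eqref{P} that covers pushed or bistable invasions, nor of a rigorous determination of the survivors among $N$ species in a shifting gradient.

Throughout, initial data are bounded and continuous, and each component is nonnegative and not identically zero. Solutions are written as functions of $t$ and $z=x-st$, and $y=\ep z$ is the slow variable. A species $w$ \emph{survives} if $\liminf_{t\to\infty}\sup_z w>0$, and \emph{goes extinct} if $\sup_z w\to0$. We set
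\[
s_i^*=2\sqrt{d_ir_i},\qquad \sigma_i=\frac{s^2}{4d_ir_i},\qquad \mu_i=\frac{s}{2d_i}.
\]
A small population of species $i$ outruns the climate where its net growth rate exceeds $\sigma_i$. The principle behind all our results is that the fate of a species is decided at its leading edge, against the competitors that live ahead of it.

\subsection{The case of two competitors}

We describe the fate of $u$; that of $v$ follows by symmetry. Two ingredients are needed.

The first is the range of $v$ in the absence of $u$. Let
\[
\lambda(g)=\frac{2r_2g}{s+\sqrt{(s^2-4d_2r_2g)^+}},
\]
which for $g\le\sigma_2$ is the smaller root of $d_2\lambda^2-s\lambda+r_2g=0$. Let $R$ be the set of points $y$ such that $\alpha_2(y)>0$ and, for some $y'>y$,
\begin{equation}\label{R}
\alpha_2(y')>\sigma_2,\qquad \int_y^\zeta\lambda(\alpha_2)>0\quad\text{for all }\zeta\in(y,y'].
\end{equation}
This is the set that $v$ can colonize from a place where it outruns the climate (compare~\cite{LLL}). It contains $\{\alpha_2>\sigma_2\}$. If $\{\alpha_2>0\}$ is an interval, then $R$ is simply its part lying to the left of $\sup\{\alpha_2>\sigma_2\}$. Let $R^+$ be the set of $y$ for which \eqref{R} holds with non-strict inequalities for some $y'\ge y$. We call $s$ \emph{regular} if $R^+\cap\{\alpha_2>0\}\subset\overline R$. By Lemma~\ref{lem:reg}, all speeds but countably many are regular.

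The second ingredient is the speed at which $u$ invades $v$ when $(\alpha_1,\alpha_2)$ is frozen at a value $(p,q)$. For $q>0$, a \emph{steep front} of speed $c>0$ is a bounded solution on $\bR$ of
\begin{equation}\label{TW}
\begin{cases}
d_1U''+cU'+r_1U(p-U-aV)=0,\\
d_2V''+cV'+r_2V(q-bU-V)=0,
\end{cases}
\end{equation}
such that $U>0$ is nonincreasing, $V\ge0$ is nondecreasing, $V(+\infty)=q$, and
\begin{equation}\label{steep}
U(z)=O(e^{-\nu z})\quad\text{for some $\nu>0$ with }d_1\nu^2-c\nu+r_1(p-aq)<0 .
\end{equation}
For $q\ge0$ we put $c_{lin}(p,q)=2\sqrt{d_1r_1(p-aq)^+}$. We let $c^*(p,q)$ be the supremum of $c_{lin}(p,q)$ and of the speeds of all steep fronts, with $c^*(p,0)=c_{lin}(p,0)$.

This definition covers all competition regimes at once, including the degenerate ones. In the bistable case, $c^*$ is the positive part of the speed of the bistable front~\cite{K95}. In the monostable case it is the minimal front speed~\cite{K97}: a minimal front faster than $c_{lin}$ is steep~\cite{WXZ}, and Proposition~\ref{prop:seed} shows that no front is slower than a steep one. These identifications are not used in the proofs.

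Finally, we set $\hat v=\alpha_2\mathbf 1_R$ and
\[
\uc(y)=c_{lin}(\alpha_1(y),\hat v(y)),\qquad \oc(y)=c^*(\alpha_1(y),\hat v(y)).
\]

\begin{theorem}\label{thm:two}
Let $a,b>0$ be arbitrary and let $s>0$ be regular. The following statements hold for all sufficiently small $\ep$.
\begin{enumerate}[$(i)$]
\item If $s<\sup\uc$, then $u$ survives for all initial data.
\item If $\sup\uc<s<\sup\oc$, then $u$ survives for a nonempty set of initial data which is open in the uniform norm. On the other hand, for every $v_0$, the species $u$ goes extinct when $\|u_0\|_\infty$ is small enough.
\item If $s>\sup\oc$, then $u$ goes extinct for all initial data.
\end{enumerate}
Moreover, if $\oc<s$ on a half-line $[y_0,\infty)$, then
\begin{equation}\label{edge}
\limsup_{t\to\infty}\ \sup_{\ep z\ge y_0}u(t,z)\longrightarrow0\quad\text{as }\ep\to0,
\end{equation}
uniformly with respect to the initial data.
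\end{theorem}

The proof also shows that $u$ can maintain a population of order one near any point where $\oc>s$. Together with \eqref{edge}, this locates the farthest range limit that $u$ can hold. It is given by the nonlinear speed $\oc$, and not by the linear one. Note also that $R$ shrinks as $s$ grows, so a faster climate change may be to the advantage of $u$.

The thresholds are simplest when the two species share their habitat.

\begin{corollary}\label{cor:same}
Assume that $\alpha_1=\alpha_2=\alpha$ with $\max\alpha=1$, that $s_1^*<s_2^*$, and that $0<s<s_2^*$. For small $\ep$, the species $v$ survives for all initial data. Statements $(i)$--$(iii)$ hold for $u$, with $\sup\uc$ and $\sup\oc$ replaced by $2\sqrt{d_1r_1(1-a)^+}$ and $c^*(1,1)$.
\end{corollary}

In particular, the nonlocally pulled speed of~\cite{GL}, which enters the thresholds of~\cite{GG}, plays no role here. Case $(ii)$ does occur, for instance when the minimal front is pushed~\cite{HH}, or when a bistable front advances in favor of $u$.

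\subsection{The case of many competitors}

Next we consider $N$ species competing for a single resource:
\begin{equation}\label{PN}
\partial_tu_l=d_l\partial_{xx}u_l+r_lu_l[\alpha_l(\ep(x-st))-\Sigma],\qquad \Sigma=\sum_{h=1}^Nu_h ,
\end{equation}
for $1\le l\le N$, with each $\alpha_l$ as in \eqref{al}. For $N\ge3$ this system has no comparison principle. We say that the niches are \emph{ordered} if each set $\{\alpha_l>0\}$ is an interval, and each difference $\alpha_l-\alpha_h$ is monotone on the set where both functions are positive.

We scan the habitat from right to left. Start from $\xi_0=+\infty$ and the empty species $i_0=0$, with $\alpha_0\equiv0$ and $u_0\equiv 0$. Given $\xi_k$ and $i_k$, set
\begin{equation}\label{sweep}
G_k=\max_{1\le l\le N}(\alpha_l-\alpha_{i_k}^+-\sigma_l),\qquad
\xi_{k+1}=\sup\{y<\xi_k: G_k(y)\ge0\}.
\end{equation}
If $\xi_{k+1}=-\infty$, we stop and put $m=k$. Otherwise, $i_{k+1}$ is the index that attains the maximum at $\xi_{k+1}$. The recursion is \emph{nondegenerate} if, at each step, this index is unique and $G_k>0$ immediately to the left of $\xi_{k+1}$. With ordered niches no index appears twice (Lemma~\ref{lem:order}), so $m\le N$.

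\begin{theorem}\label{thm:N}
Assume that all the $d_l$ are equal, that the niches are ordered, and that the recursion is nondegenerate. For all sufficiently small $\ep$ and all initial data, the species $i_1,\dots,i_m$ survive and all the others go extinct. Moreover, for $0\le k\le m$ and every compact set $K\subset(\xi_{k+1},\xi_k)$,
\[
\limsup_{t\to\infty}\ \sup_{\ep z\in K}\Big[|u_{i_k}-\alpha_{i_k}^+(\ep z)|+\sum_{l\ne i_k}u_l\Big]\longrightarrow0\quad\text{as }\ep\to0,
\]
uniformly with respect to the initial data.
\end{theorem}

Thus being the best competitor somewhere is not enough to survive. A species must beat the one ahead of it by the margin $\sigma_l$. This caps the diversity of the community.

\begin{corollary}\label{cor:div}
Let $d_l=d$, $r_l=r$ and $s^*=2\sqrt{dr}$. Let $\alpha_l(y)=\max\{1-(y-y_l)^2,-1\}$, with distinct optima $y_l\in[0,\ell]$. For all $s\in(0,s^*)$ but finitely many, and for all sufficiently small $\ep$, the number of survivors satisfies
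\[
m\le1+\sqrt{2\ell(\ell+2)}\;\frac{s^*}{s}.
\]
Moreover, every $y_l$ lies within distance $s/s^*$ of the optimum of a survivor.
\end{corollary}

The bound does not depend on $N$. By the last assertion, all the species survive when $s$ is small enough, and the order $1/s$ is attained when the optima are dense. Our last result allows arbitrary diffusivities.

\begin{theorem}\label{thm:fast}
Assume that all the $\alpha_l$ are equal to the same function $\alpha$, that $s_1^*>s_l^*$ for all $l\ge2$, and that $\max\alpha>\sigma_1$. For all sufficiently small $\ep$ and all initial data, $u_1$ survives and all the other species go extinct.
\end{theorem}

When the $r_l$ are equal, the fastest diffuser wins. This is the opposite of what happens to two species in a fixed habitat~\cite{DHMP}. Selection of the faster species is known for two species in some homogeneous rivers~\cite{LL}. Shu and Xiao~\cite{SX} proved it for $N$ species on the homogeneous line, by a weighted entropy method that we also use.

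All these results concern wide habitats, and the bound on $\ep$ depends on the coefficients and on $s$. We do not decide the equality cases in Theorem~\ref{thm:two}, nor the degenerate recursions in Theorem~\ref{thm:N}.

\subsection*{Plan of the paper}
Section~2 contains scalar estimates and identifies the range of one species. Section~3 gives two results on the homogeneous system, which together show that $c^*$ is the right threshold. Theorem~\ref{thm:two} and its corollary are proved in Section~4, and the results on $N$ species in Section~5.

\section{Preliminaries: the scalar case}

Let $M$ be a bound for all the $|\alpha_i|$. For a species with coefficients $d,r,\alpha$ we write $\cD=\partial_t-d\partial_{zz}-s\partial_z$, adding an index when needed. Note that $\cD e^{-\mu z}=r\sigma e^{-\mu z}$. A function is called entire if it is defined for all $t\in\bR$.

\subsection{Comparison tools}\label{sec:tools}

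Let $\tilde w$ solve $\cD\tilde w=r\tilde w[\alpha(\ep z)-\tilde w]$ with a constant initial datum $A\ge M$. Each component of a solution of \eqref{P} or \eqref{PN} lies below such a function. As $t\to\infty$, $\tilde w$ decreases to the largest bounded steady state $\Theta_\ep$, and $0\le\Theta_\ep\le M$.

Suppose that $\alpha\le-\eta<0$ outside $[y_-,y_+]$. On the two outer half-lines we have the supersolutions
\[
Ae^{-r\eta t}+Ae^{-\mu(z-y_+/\ep)},\qquad Ae^{-r\eta t}+Ae^{\kappa(z-y_-/\ep)},
\]
where $\kappa>0$ and $d\kappa^2+s\kappa=r\eta$. Hence the convergence to $\Theta_\ep$ is uniform, and $\Theta_\ep e^{\mu z}$ is bounded. Also, $\Theta_\ep(z)\to0$ as $\ep|z|\to\infty$, uniformly in $\ep\le1$.

By comparison with the logistic ODE, a bounded entire subsolution $w\ge0$ of $\cD w=rw(p-w)$ on $\bR^2$ is at most $p^+$. Likewise, a bounded entire supersolution with positive infimum is at least $p$. Parabolic estimates then give
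\begin{equation}\label{up}
\limsup_{\ep\to0}\Theta_\ep(z_\ep)\le\alpha^+(y)\quad\text{whenever }\ep z_\ep\to y,
\end{equation}
and the same bound for $\tilde w(1/\ep,z_\ep)$.

\begin{lemma}\label{lem:tools}
Let $\eta>0$.
\begin{enumerate}[$(a)$]
\item Let $0\le w\le M$ be entire, with $we^{\mu z}$ bounded, and let $\cD w\le r(\sigma-\eta)w$ for $z>z_0$. Then $w\le Me^{-\mu(z-z_0)}$ for $z\ge z_0$. If the inequality holds for all $z$, then $w\equiv0$.
\item There are $L,\theta>0$ with the following property. If $w>0$ satisfies $\cD w\ge rw(\sigma+\eta-w)$ for $|z-z_0|\le L$ and all large $t$, then $\liminf_{t\to\infty}w(t,z_0)\ge\theta$.
\item Let $\gamma>0$, and let $w\ge0$ be bounded and entire on $[z_1,z_2]$. If $w(\cdot,z_2)\ge\gamma$, and $\cD w\ge0$ wherever $w<\gamma$, then $w\ge\gamma(1-e^{-s(z-z_1)/d})$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The bounded function $h=we^{\mu z}$ satisfies $h_t\le dh_{zz}-r\eta h$. Apply the maximum principle from an initial time that tends to $-\infty$.

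$(b)$ Choose $L$ so that $d\pi^2/(4L^2)=r\eta/3$, and set
\begin{equation}\label{bump}
\phi(z)=e^{-\mu(z-z_0)}\cos\frac{\pi(z-z_0)}{2L}\ \text{ for }|z-z_0|\le L,\qquad\phi=0\ \text{ elsewhere}.
\end{equation}
Let $\theta=\eta e^{-\mu L}/3$. For every $\theta_0>0$, the function $\min\{\theta,\theta_0e^{r\eta t/3}\}\phi$ is a subsolution. If $\theta_0$ is small, it lies below $w$ at a given large time.

$(c)$ The claimed lower bound $\psi$ satisfies $\cD\psi=0$ and $\psi<\gamma$. So $(\psi-w)^+$ is a bounded entire subsolution of $\cD$ in a bounded interval, with zero boundary values. It must vanish.
\end{proof}

\subsection{The range of a single species}

Here $(d,r,\alpha)=(d_2,r_2,\alpha_2)$.

\begin{lemma}\label{lem:reg}
All speeds $s>0$ but countably many are regular.
\end{lemma}

\begin{proof}
The quantity $s\lambda(g)$ is nonincreasing in $s$, strictly so when $0<g<\sigma$, and $\sigma$ is increasing in $s$. Hence $R^+(s)\cap\{\alpha>0\}\subset R(s')$ for $s'<s$. If $s$ is not regular, some open interval with rational endpoints meets $R^+(s)\cap\{\alpha>0\}$ but not $R(s)$. By the inclusion, two different speeds cannot share such an interval.
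\end{proof}

The next lemma is a version of the result of~\cite{LLL}. We need its lower bound to withstand an arbitrary competitor located behind.

\begin{lemma}\label{lem:range}
The set $R$ is open, and the following statements hold.
\begin{enumerate}[$(i)$]
\item If $\ep z_\ep\to y\notin R^+$ as $\ep\to0$, then $\Theta_\ep(z_\ep)\to0$.
\item Let $K\subset R$ be compact and $\eta>0$. There are $\delta,L,\ep_0>0$ with the following property. Let $\ep<\ep_0$, and let $0<V\le M$ solve
\begin{equation}\label{Vf}
dV''+sV'+rV[\alpha(\ep z)-f(z)-V]=0\quad\text{in }\bR,
\end{equation}
where $f$ is continuous, $0\le f\le bM$, and $f\le\delta$ on $[z_0,\infty)$. Then $V(z)\ge\alpha(\ep z)-\eta$ whenever $z\ge z_0+L$ and $\ep z\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Since $y\notin R^+$, there is $\zeta>y$ such that $\alpha<\sigma$ on $[y,\zeta]$ and $\int_y^\zeta\lambda(\alpha)<0$. (If $\alpha<\sigma$ on all of $[y,\infty)$, this follows from \eqref{al}.) On a slightly larger interval $[y-\rho,\zeta]$, pick a smooth $\tilde\lambda$ with $\lambda(\alpha)<\tilde\lambda<\mu$ and $\int_y^\zeta\tilde\lambda<0$. For small $\ep$,
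\[
Me^{-\mu(z-(y-\rho)/\ep)}+M\exp\Big(\frac1\ep\int_{\ep z}^\zeta\tilde\lambda\Big)
\]
is a positive strict supersolution of $\cD w=r\alpha(\ep z)w$ there. It exceeds $M$ at both ends, so it lies above $\Theta_\ep$. It tends to $0$ at $z_\ep$.

$(ii)$ Let $y_*\in R$. By continuity there are an open interval $I\ni y_*$, a point $y'>\sup I$ and a number $\delta\in(0,\eta)$ such that
\begin{equation}\label{robust}
\alpha(y')>\sigma+3\delta,\qquad\int_y^\zeta\lambda(\alpha-3\delta)>0\quad\text{for }y\in I,\ y<\zeta\le y'.
\end{equation}
In particular $R$ is open. We cover $K$ by finitely many such intervals, with a common $\delta$.

The function $\omega=-V'/V$ satisfies
\[
d\omega'=d\omega^2-s\omega+r[\alpha(\ep z)-f-V]\quad\text{in }\bR.
\]
Since it does not blow up, $|\omega|\le C$ with $C$ independent of $\ep$, $f$ and $V$. Put $L_0=5dC/(r\delta)$. Suppose that $f+V\le2\delta$ on $[z-L_0,z]$, and let $\gamma=\alpha(\ep z)-3\delta$. For small $\ep$ we have $d\omega'\ge d\omega^2-s\omega+r\gamma+r\delta/2$ on this interval. If $\gamma\ge\sigma$, then $d\omega'\ge r\delta/2$ throughout, which contradicts $|\omega|\le C$. If $\gamma<\sigma$, then $d\omega'\ge r\delta/2$ whenever $\omega\le\lambda(\gamma)$. Therefore
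\begin{equation}\label{ric}
\alpha(\ep z)<\sigma+3\delta\qquad\text{and}\qquad\omega(z)\ge\lambda(\alpha(\ep z)-3\delta).
\end{equation}

Now let $z_1\ge z_0$ and $\ep z_1\in I$. As long as $V\le\delta$ on $[z_1,z]$ and $\ep z\le y'$, \eqref{robust} and \eqref{ric} give
\[
\log V(z)\le\log V(z_1)+C_1-\frac1\ep\int_{\ep z_1}^{\ep z}\lambda(\alpha-3\delta)\le\log V(z_1)+C_1 .
\]
Here $C_1$ accounts for the initial stretch of length $L_0$. If $V(z_1)<\delta e^{-C_1}$, then $V<\delta$ up to $z=y'/\ep$, where \eqref{ric} contradicts \eqref{robust}. So $V\ge\delta e^{-C_1}$ at all $z\ge z_0$ such that $\ep z$ is in a fixed neighborhood of $K$.

If the conclusion failed along sequences $L\to\infty$ and $\ep\to0$, translates of $V$ would converge to a function with positive infimum. This function would be a supersolution of $\cD w=rw(\alpha(y)-\delta-w)$ for some $y\in K$, with $w(0)\le\alpha(y)-\eta$. This is impossible because $\delta<\eta$.
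\end{proof}

\section{Preliminaries: the homogeneous competition system}

We fix $p$ and $q>0$, and write $g_1=p-U-aV$ and $g_2=q-bU-V$. In the variables $X=(U,W)$, with $W=q-V$, system \eqref{TW} reads
\[
DX''+cX'+F(X)=0,\qquad D=\operatorname{diag}(d_1,d_2),\qquad F=(r_1Ug_1,-r_2Vg_2).
\]
It is cooperative for $U\ge0$ and $W\le q$. This gives the usual comparison principle, for the order in which $u$ increases and $v$ decreases. The principle also holds for \eqref{P}. We write $X\gg Y$ when both components are strictly ordered.

\subsection{The state behind a steep front}

Neither component of a steep front is constant. By the strong maximum principle, $U'<0<V'$ and $V>0$. Let $(U_-,V_-)$ be the limit at $-\infty$. It is an equilibrium with $U_->0$, so $g_1(-\infty)=0$.

\begin{lemma}\label{lem:rear}
For a steep front, one of the following holds:
\begin{enumerate}[$(A)$]
\item $g_2(-\infty)<0$ and $V_-=0$;
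\item $g_2(-\infty)=0$, $ab<1$, and $\limsup_{z\to-\infty}g_2/V\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\omega_1=-U'/U$ and $\omega_2=V'/V$ are positive, and $\omega_1(-\infty)=0$. They satisfy
\begin{equation}\label{om}
r_1g_1=d_1\omega_1'+\omega_1(c-d_1\omega_1),\qquad-r_2g_2=d_2\omega_2'+\omega_2(c+d_2\omega_2),
\end{equation}
and are therefore bounded. Moreover
\[
bg_1-g_2=-g_2(-\infty)+(1-ab)(V-V_-).
\]
Suppose that $g_2(-\infty)>0$, or that $g_2(-\infty)=0$ and $ab\ge1$. Then $bg_1-g_2\le0$ near $-\infty$. There, the positive function $H=bd_1\omega_1/r_1+d_2\omega_2/r_2$ satisfies $H'\le-\kappa H$ for some $\kappa>0$. This contradicts its boundedness.

It remains to prove the last assertion of $(B)$, which is obvious if $V_->0$. Let $V_-=0$, so that $U_-=p$ and $q=bp$. By \eqref{om}, $\omega_2(z)\le(r_2/c)\sup_{(-\infty,z]}|g_2|$. Hence $V'/V$ and $V''/V$ tend to $0$ at $-\infty$. Take $a'\in(a,1/b)$ and $Y=p-U-a'V$. Near $-\infty$,
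\[
d_1Y''+cY'-r_1UY=V[r_1(a'-a)U+o(1)]>0 .
\]
Since $Y(-\infty)=0$, the maximum principle gives $Y\le Ce^{\kappa z}$ near $-\infty$, for a small $\kappa>0$. As $\omega_2\to0$, we have $e^{\kappa z}=o(V)$. Thus $g_2=b(p-U)-V\le(ba'-1+o(1))V<0$.
\end{proof}

\subsection{A steep front yields a self-sustaining patch}

The subsolution below is of the type used by Rothe~\cite{Ro} and, for $a<1<b$, in~\cite[Proposition~3.3]{GG}.

\begin{proposition}\label{prop:seed}
Assume that there is a steep front of speed $c>s$. Then there are $\theta_1>0$, $\theta_2\in(0,q)$ and $L,T>0$ with the following property. Let $(u,v)$ solve \eqref{P} with $(\alpha_1,\alpha_2)\equiv(p,q)$, starting from $(\theta_1,q-\theta_2)$ on $[-L,L]$ and from $(0,q)$ elsewhere. Then
\[
u(T,z)>\theta_1\quad\text{and}\quad v(T,z)<q-\theta_2\qquad\text{for }|z|\le L .
\]
\end{proposition}

\begin{proof}
Let $X$ be the front and $E=X(-\infty)\gg0$. Choose $c'\in(s,c)$ and $\nu'\in(0,\nu)$ such that $d_1\nu'^2-c'\nu'+r_1(p-aq)<0$. Choose $e=(1,e_2)$ with $0<e_2<1/a$, and with $e_2>b$ in case $(B)$. Let $\Psi\gg0$ be smooth, equal to $e$ for $z\le0$ and to $(e^{-\nu'z},1)$ for $z\ge1$. Put $\underline X=X-\delta\Psi$. Then
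\[
\mathcal N:=D\underline X''+c'\underline X'+F(\underline X)=-(c-c')X'-\delta(D\Psi''+c'\Psi')+F(\underline X)-F(X),
\]
where
\begin{align*}
F_1(\underline X)-F_1(X)&=r_1\delta\,[-\Psi_1g_1+(U-\delta\Psi_1)(\Psi_1-a\Psi_2)],\\
F_2(\underline X)-F_2(X)&=r_2\delta\,[-\Psi_2g_2+(V+\delta\Psi_2)(\Psi_2-b\Psi_1)].
\end{align*}
We claim that, for small $\delta$, $\mathcal N_i\ge0$ wherever $\underline X_i>0$. Below, $z_*$ is large and does not depend on $\delta$.

On $[-\infty,-z_*]$, both brackets are positive for all small $\delta$, by Lemma~\ref{lem:rear} and the choice of $e$. In particular, $\theta:=E-\delta e$ satisfies $F(\theta)\gg0$.

On $[z_*,\infty)$ the second bracket is positive, since $g_2\to0$ and $V\to q$. Where $\underline X_1>0$ we have $0<U-\delta\Psi_1\le U=o(\Psi_1)$, so that
\[
\mathcal N_1\ge\delta\Psi_1\big[-(d_1\nu'^2-c'\nu'+r_1(p-aq))+o(1)\big]>0 .
\]
On $[-z_*,z_*]$, the term $-(c-c')X'\gg0$ dominates when $\delta$ is small. The claim follows.

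By cooperativity, the componentwise positive part $\underline X^+(x-c't)$ is a subsolution in the fixed frame. It tends to $\theta$ at $-\infty$ and vanishes on a right half-line. For small $\delta$ it is at most $\theta$, and $\theta\gg0$. So the solution $Y(t,x)$ with datum $\theta\mathbf 1_{\{x\le0\}}$ lies above one of its translates.

Any limit of translates of $Y$ along points with $t\to\infty$ and $x\le st+1$ is thus an entire solution above $\theta$. Since $F(\theta)\gg0$, comparison with the ODE shows that these limits exceed $\theta$ by a fixed amount. Hence there is $T$ such that $Y(T,x)\gg\theta$, uniformly for $x\le sT+1$.

Finally, let $Y_L$ be the solution with datum $\theta\mathbf 1_{[-L,L]}$, and let $L\to\infty$. Seen from $x=L$, it converges to $Y$. Seen from $x=-L$, it converges to the mirror image of $Y$. Seen from interior points far from both ends, it converges to the ODE solution issued from $\theta$. So for large $L$, $Y_L(T,x)\gg\theta$ when $|x|\le L+sT$. This interval contains the points with $|z|\le L$.
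\end{proof}

\subsection{A steep solution yields a steep front}

The solutions that we shall find at the leading edge of $u$ are not known to be monotone. The next result handles this by a finite interval approximation in the spirit of~\cite{BNS}, together with the sliding method~\cite{BN}.

\begin{proposition}\label{prop:mono}
Assume that $p-aq<\sigma_1$. Suppose that \eqref{TW} with $c=s$ has a bounded solution with $U,V>0$, $U=O(e^{-\mu_1z})$ and $V(+\infty)=q$. Then there is a steep front of speed $c\ge s$.
\end{proposition}

\begin{proof}
By the maximum principle, $U<p$ and $V<q$. For large $z$ the function $Ue^{\mu_1z}$ is convex and bounded, so $U'+\mu_1U\le0$ there. Fix $0<\eta<\min\{q,U(0)\}$ such that $p-a(q-\eta)<\sigma_1$.

\smallskip\noindent\emph{Step 1: an approximate problem.}
For large $L$, choose $0<q_L<\inf_{[L,\infty)}V$ in such a way that $q_L\to q$. Let $F_L$ be the nonlinearity $F$ for the parameters $(p,q_L)$. It vanishes at $(0,0)$ and at $(p,q_L)$. Choose $A$ so large that $F_L+A\,\mathrm{Id}$ preserves the order on $[0,p]\times[0,q_L]$.

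Let $\mathcal K$ be the convex set of continuous maps from $[-L,L]$ to this rectangle whose components are nonincreasing. For $Z\in\mathcal K$, set $c(Z)=s+L\,(Z_1(0)+Z_2(0)-\eta)^+$ and solve
\begin{gather*}
-D\tilde Z''-c(Z)\tilde Z'+A\tilde Z=F_L(Z)+AZ,\\
\tilde Z(-L)=(p,q_L),\qquad\tilde Z_1'(L)+\mu_1\tilde Z_1(L)=0,\qquad\tilde Z_2(L)=0 .
\end{gather*}
By the maximum principle, $\tilde Z$ takes its values in the rectangle. Then $\tilde Z'\le0$ at both ends. Since the right-hand side is nonincreasing, the maximum principle for $\tilde Z'$ gives $\tilde Z\in\mathcal K$. Schauder's theorem provides a fixed point $Z$. We write $c_L=c(Z)$, and note that $Z_1>0$ on $[-L,L]$.

\smallskip\noindent\emph{Step 2: bounds on the speed.}
Suppose that $c_L=s$. Each translate $X^\tau=(U,q_L-V)(\cdot+\tau)$ is a subsolution for $F_L$, and $X^\tau\ll Z$ for large $\tau$. Decrease $\tau$, keeping $\tau\ge0$, until a first contact occurs. There is no contact at $-L$, because $U<p$ and $V>0$. The strong maximum principle then excludes an interior contact. At $L$, the second components are separated by the choice of $q_L$. For the first components, a contact at $L$ is excluded by Hopf's lemma and the inequality $U'+\mu_1U\le0$. Hence $Z_1(0)\ge U(0)>\eta$, which contradicts $c_L=s$. So $c_L>s$, that is, $Z_1(0)+Z_2(0)>\eta$.

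Next, both components of $F_L(Z)$ are at most $C(Z_1+Z_2)$, with $C$ independent of $L$. If $c_L$ exceeds a fixed constant, then $(p+q)e^{-\mu_1(z+L)}(1,1)$ is a positive strict supersolution of the corresponding linear cooperative problem. It therefore lies above $Z$, and for large $L$ this contradicts $Z_1(0)+Z_2(0)>\eta$. Thus $c_L$ is bounded, and $Z_1(0)+Z_2(0)\to\eta$.

\smallskip\noindent\emph{Step 3: the limit.}
For large $L$, the growth rate $g=p-Z_1-a(q_L-Z_2)$ is less than $\sigma_1$ on $[0,L]$. The function $h=Z_1e^{\mu_1z}$ satisfies $h'(L)=0$ and
\[
d_1h''+(c_L-s)h'+(d_1\mu_1^2-c_L\mu_1+r_1g)h=0 .
\]
The last coefficient is negative on $[0,L]$, so $h\le h(0)$ there.

Along a subsequence we obtain a monotone solution $(U_*,V_*)$ of \eqref{TW} with some speed $c\ge s$. It satisfies $U_*\le\eta e^{-\mu_1z}$ for $z\ge0$, and $U_*(0)+q-V_*(0)=\eta$. In particular $V_*(+\infty)=q$, and \eqref{steep} holds with $\nu=\mu_1$. If $U_*\equiv0$, then $d_2V_*'+cV_*$ is nonincreasing and not constant. This contradicts $V_*(-\infty)\le V_*(+\infty)$. So $U_*>0$, and $(U_*,V_*)$ is a steep front.
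\end{proof}

\section{Two competitors in a bounded shifting habitat}

In this section we prove Theorem~\ref{thm:two}. We write $\Theta_1$ and $\Theta_2$ for the steady states $\Theta_\ep$ of the two species taken separately.

\subsection{Survival}

\begin{proof}[Proof of $(i)$]
Choose $y$ such that $\alpha_1(y)-a\hat v(y)>\sigma_1$. Suppose first that $y\notin R$ and $\alpha_2(y)>0$. The points just to the right of $y$ are not in $R$, since otherwise $y$ would be. By regularity they are not in $R^+$ either, and we replace $y$ by one of them. This is the only use of regularity.

In all cases, \eqref{up} or Lemma~\ref{lem:range}$(i)$ now gives $\limsup\Theta_2(z_\ep)\le\hat v(y)$ whenever $\ep z_\ep\to y$. So there is $\eta>0$ such that, for any fixed $L$ and small $\ep$, we have $\alpha_1-av\ge\sigma_1+\eta$ for $|z-y/\ep|\le L$ and large $t$. We conclude by Lemma~\ref{lem:tools}$(b)$.
\end{proof}

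\begin{proof}[Proof of survival in $(ii)$]
Choose $y$ with $\oc(y)>s>\uc(y)$. Then $y\in R$, and there is a steep front of speed $c>s$ for $(p,q)=(\alpha_1(y),\alpha_2(y))$. Take $\theta_1,\theta_2,L,T$ from Proposition~\ref{prop:seed}, and let $J=y/\ep+[-L,L]$.

Let $\bar v=\tilde w(1/\ep,\cdot)$ be the function of Section~\ref{sec:tools} for the second species, with $A=M$. It is a stationary supersolution with positive infimum. Let $\mathcal U$ be the set of initial data such that
\[
v_0\le\bar v\ \text{ on }\bR,\qquad u_0\ge\theta_1\ \text{ and }\ v_0\le q-\theta_2\ \text{ on }J .
\]
This set has a nonempty interior, which contains compactly supported data.

The first condition is preserved in time. For the other two, compare with the solution that starts from $(\theta_1,q-\theta_2)$ on $J$ and from $(0,\max\{\bar v,q\})$ elsewhere. Shift this solution by $y/\ep$ and let $\ep\to0$. By the remark after \eqref{up}, it converges to the solution in Proposition~\ref{prop:seed}. So for small $\ep$ the time-$T$ map sends $\mathcal U$ into itself. Thus $u\ge\theta_1$ on $J$ at all multiples of $T$. Since the growth rate of $u$ is bounded from below, $u$ survives.
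\end{proof}

\subsection{Extinction}

Let $y_0\in[-\infty,\infty)$, and assume that $\uc(y)<s$ for all real $y\ge y_0$. Then the compact set $K=\{y\ge y_0:\alpha_1(y)\ge\sigma_1\}$ is contained in $R$, and $\alpha_1-a\alpha_2<\sigma_1$ on $K$. For small $\eta>0$, the compact set
\[
K_\eta=\{y\ge y_0-\eta:\alpha_1(y)\ge\sigma_1-\eta\}
\]
is still contained in $R$, and $\alpha_1-a\alpha_2\le\sigma_1-2\eta$ on it.

We apply Lemma~\ref{lem:range}$(ii)$ to $K_\eta$, and obtain $\delta$ and $L$ with the following property for small $\ep$. If $V>0$ solves \eqref{Vf} and $f\le\delta$ on $[z_0,\infty)$, then
\begin{equation}\label{star}
\alpha_1(\ep z)-aV(z)\le\sigma_1-\eta\qquad\text{for }z\ge z_0+L,\ \ep z\ge y_0-\eta .
\end{equation}
Moreover, $V\ge\alpha_2/2$ at those of these points where $\ep z\in K_\eta$.

\begin{proof}[Proof of extinction in $(ii)$]
Take $y_0=-\infty$. Since $\oc\not\equiv\uc$, the set $R$ is not empty, and we may assume that $\max\alpha_2>\sigma_2+\delta$. Let $\underline v$ solve
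\[
\cD_2\underline v=r_2\underline v[\alpha_2(\ep z)-\delta-\underline v],\qquad\underline v(0,\cdot)=v_0 .
\]
At time $1$ it lies above a small stationary subsolution $\theta_0\phi$ of the form \eqref{bump}. The solution issued from $\theta_0\phi$ increases to a positive solution of \eqref{Vf} with $f\equiv\delta$. By \eqref{star} and \eqref{al}, there is $T$ such that $\alpha_1-a\underline v\le\sigma_1-\eta/2$ for all $t\ge T$ and $z\in\bR$.

Choose $z_-<z_+$ such that $\alpha_1(\ep z)$ is less than a negative constant outside $(z_-,z_+)$. Let $\chi=\min\{1,e^{-\mu_1(z-z_-)}\}+\rho$. If $\rho\in(0,1)$ and $\kappa>0$ are small enough, then
\[
\cD_1\chi\ge[r_1(\alpha_1-a\underline v)+\kappa]\chi\qquad\text{for }t\ge T .
\]
Let $\bar u=\frac{\delta}{2b}e^{-\kappa(t-T)}\chi$. Since $b\bar u\le\delta$, the pair $(\bar u,\underline v)$ is an upper-lower solution for $t\ge T$. If $\|u_0\|_\infty e^{r_1MT}\le\delta\rho/(2b)$, then $v\ge\underline v$ on $[0,T]$ and $u(T,\cdot)\le\bar u(T,\cdot)$. Hence $u\le\bar u$ for $t\ge T$, and $u$ goes extinct.
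\end{proof}

\begin{proof}[Proof of $(iii)$ and \eqref{edge}]
We now assume that $\oc(y)<s$ for all real $y\ge y_0$. Statement $(iii)$ is the case $y_0=-\infty$. If $K$ is empty, both conclusions follow from Lemma~\ref{lem:tools}$(a)$ applied to $\Theta_1$. So we assume that $K\ne\emptyset$.

\smallskip\noindent\emph{Step 1: reduction to steady states.}
Since $\max K\in R$, there is $y'>\max K$ with $\alpha_2(y')>\sigma_2$. By Lemma~\ref{lem:tools}$(a)$, $\Theta_1(\cdot/\ep)\to0$ uniformly near $y'$. Fix a small $\ep$, independently of the initial data.

Let $\tilde w$ be an upper bound for $u$ as in Section~\ref{sec:tools}, and let $\phi$ be the function \eqref{bump} for the second species, centered at $y'/\ep$. For $t_0$ large and $\theta_0$ small, $(\tilde w(t_0,\cdot),\theta_0\phi)$ is a stationary upper-lower solution, with $u\le\tilde w$ and $v\ge\theta_0\phi$ at time $t_0$. The solution issued from it converges monotonically to a steady state $(U,V)$, such that
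\begin{equation}\label{red}
0\le U\le\Theta_1,\qquad0<V\le M,\qquad\limsup_{t\to\infty}\ \sup_z\,(u-U)\le0 .
\end{equation}
In particular, $v$ survives.

\smallskip\noindent\emph{Step 2: the leading edge of $U$.}
Let $\ep_n\to0$, let $(U_n,V_n)$ be steady states as in \eqref{red}, and let $0<\delta'\le\delta/b$. We claim that $U_n<\delta'$ on $\{\ep_nz\ge y_0\}$ for large $n$.

If not, along a subsequence, the largest point $z_n$ where $U_n=\delta'$ satisfies $\ep_nz_n\ge y_0$. By the decay of $\Theta_1$, we may assume that $\ep_nz_n$ converges to a real number $y\ge y_0$. We apply \eqref{star} with $f=bU_n$ and $z_0=z_n$, and then Lemma~\ref{lem:tools}$(a)$. This gives
\[
U_n(z)\le Me^{-\mu_1(z-z_n-L)}\qquad\text{for }z\ge z_n+L .
\]
Up to a subsequence, $(U_n,V_n)(z_n+\cdot)$ converges to a bounded solution $(U,V)$ of \eqref{TW}, with $c=s$ and $(p,q)=(\alpha_1(y),\alpha_2(y))$. It satisfies $U(0)=\delta'$, and $Ue^{\mu_1z}$ is bounded on $\bR$.

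If $p<\sigma_1$, this contradicts Lemma~\ref{lem:tools}$(a)$. So $y\in K$. Then $V\ge q/2>0$ on $[L,\infty)$, and since $U(+\infty)=0$ we get $V(+\infty)=q$. Proposition~\ref{prop:mono} now yields $\oc(y)\ge s$, a contradiction. The claim is proved, and \eqref{edge} follows.

\smallskip\noindent\emph{Step 3: exact extinction.}
If $y_0=-\infty$, the claim gives $bU\le\delta$ on $\bR$ for small $\ep$. Then \eqref{star} holds on the whole line, and $U\equiv0$ by Lemma~\ref{lem:tools}$(a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:same}]
Outside $R$ we have $\alpha\le\sigma_2<\sigma_1$, so $\uc=\oc\le2\sqrt{d_1r_1\sigma_2}<s$. On $R$, a scaling of \eqref{TW} gives $\uc=\sqrt\alpha\,c_{lin}(1,1)$ and $\oc=\sqrt\alpha\,c^*(1,1)$. The maximum of $\alpha$ is attained in $R$. Hence the statements on $u$ follow from Theorem~\ref{thm:two}, and regularity is not needed. Finally, there is $y'$ such that $\alpha(y')>\sigma_2$ and $\alpha<\sigma_1$ on $[y',\infty)$. As in Step~1 above, $v$ survives near $y'/\ep$.
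\end{proof}

\section{Many competitors in a bounded shifting habitat}

Fix an arbitrary sequence $\ep_n\to0$, and for each $n$ an arbitrary solution of \eqref{PN}. It is enough to prove the conclusions for large $n$ along such a sequence.

Let $\cA_n$ be the set of all locally uniform limits of time translates of the $n$-th solution, as the translation tends to $+\infty$. It is a compact set of entire solutions, invariant under time shifts. Each component of its elements is bounded by the corresponding $\Theta_{\ep_n}$. In particular $u_le^{\mu_lz}$ is bounded on $\cA_n$, and species $l$ goes extinct if it vanishes on $\cA_n$.

A \emph{local limit at $y$} is a limit, along a subsequence, of $u^n(t,z_n+z)$ with $u^n\in\cA_n$ and $\ep_nz_n\to y$. It is an entire solution of the system with constant coefficients $\alpha_l(y)$, and $u_l\le\alpha_l^+(y)$ by \eqref{up}. We say that species $l$ is \emph{absent at $y$} if it vanishes in all local limits at $y$.

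\subsection{Equal diffusivities}

We assume the hypotheses of Theorem~\ref{thm:N}, so that $\cD$ and $\mu$ are common to all species. At $\xi_{k+1}$ we have $\alpha_{i_{k+1}}>\alpha_{i_k}^+$, hence $G_{k+1}(\xi_{k+1})<0$. So the $\xi_k$ are strictly decreasing, and $G_k<0$ on $(\xi_{k+1},\xi_k)$. Also, $\alpha_{i_k}(\xi_k)>0$. Thus, once $\alpha_{i_k}$ is nonpositive at a point to the left of $\xi_k$, it remains so farther to the left.

\begin{lemma}\label{lem:order}
If $1\le h<k$, $y\le\xi_k$ and $\alpha_{i_h}(y)>0$, then $\alpha_{i_k}(y)>\alpha_{i_h}(y)$. In particular, no index appears twice in the recursion.
\end{lemma}

\begin{proof}
By induction, it is enough to treat $k=h+1$. The function $\alpha_{i_h}$ is positive on $[y,\xi_h]$. The difference $\alpha_{i_k}-\alpha_{i_h}$ equals $\sigma_{i_k}$ at $\xi_k$, and is smaller just to the right. It is therefore nonincreasing where both functions are positive. So it stays at least $\sigma_{i_k}$ on $[y,\xi_k]$, and $\alpha_{i_k}$ cannot vanish there.
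\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Consider the following property $(P_y)$.
\begin{itemize}
\item If $y\in(\xi_{k+1},\xi_k)$, every local limit at $y$ has $u_{i_k}\equiv\alpha_{i_k}^+(y)$, and its other components vanish.
\item If $y=\xi_{k+1}$, every local limit at $y$ satisfies $\Sigma\ge\alpha_{i_k}^+(y)$.
\end{itemize}
It holds for large $y$, by \eqref{al}. Suppose that it holds for all $y>y_0$, where $y_0\in[\xi_{k+1},\xi_k)$ is finite. We shall prove it on an interval $[y_0-\rho',y_0]$ with $\rho'>0$. It then follows that $(P_y)$ holds for all $y$.

Write $j=i_k$ and $p=\alpha_j^+(y_0)$. If $y_0>\xi_{k+1}$, let $S=u_j$ and let $B$ be the set of all species other than $j$. If $y_0=\xi_{k+1}$, write $i=i_{k+1}$, let $S=u_j+u_i$, and remove $i$ from $B$ as well. We call the species $i_1,\dots,i_{k-1}$ \emph{old}.

By nondegeneracy and Lemma~\ref{lem:order}, any small enough $\delta>0$ satisfies
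\begin{align*}
\alpha_l(y_0)-p&<\sigma_l-5\delta&&\text{for }l\in B,\\
\alpha_l(y_0)-p&<-5\delta&&\text{for $l$ old with }\alpha_l(y_0)>0 .
\end{align*}
We also require $3\delta<p$ if $p>0$. An old species with $\alpha_l(y_0)\le0$ is absent at every $y\le y_0$.

Choose $0<\rho<\xi_k-y_0$ so that each $\alpha_l$ is within $\delta$ of $\alpha_l(y_0)$ on $[y_0-\rho,y_0+\rho]$. Put $z_n^\pm=(y_0\pm\rho)/\ep_n$. Let $z_n$ be the largest point of $[z_n^-,z_n^+]$ at which $\sum_{l\in B}u_l\ge\delta$ for some element of $\cA_n$ at some time. Set $z_n=z_n^-$ if there is no such point. The species of $B$ are absent on $(y_0,y_0+\rho]$, so $\limsup\ep_nz_n\le y_0$.

\smallskip\noindent\emph{Step 1: estimates ahead of $z_n$.}
All the following bounds hold on $\cA_n$, for large $n$. Suppose that $p>0$. On $[z_n,z_n^+]$ we have $\Sigma\le S+\delta$, and the functions $\alpha_l$ of the species in $S$ are at least $p-\delta$. Since the diffusivities are equal, $\cD S\ge0$ wherever $S<p-2\delta$. By $(P_{y_0+\rho})$, we have $S\ge p-2\delta$ at $z_n^+$. Lemma~\ref{lem:tools}$(c)$ gives a constant $L$, independent of $n$, such that
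\begin{equation}\label{S}
\Sigma\ge S\ge p-3\delta\qquad\text{on }[z_n+L,z_n^+].
\end{equation}
This is trivially true if $p=0$.

Let $l\in B$ not be old. By \eqref{S}, $\alpha_l-\Sigma\le\sigma_l-\delta$ on $[z_n+L,z_n^+]$. On $[z_n^+,\infty)$, the quantity $\alpha_l-\Sigma$ is also less than $\sigma_l$ by a fixed margin. Indeed, otherwise we could extract a local limit that contradicts $(P_y)$ and nondegeneracy at some $y\ge y_0+\rho$. So Lemma~\ref{lem:tools}$(a)$ applies to $u_l$ on $[z_n+L,\infty)$.

If $l$ is old and $\alpha_l(y_0)>0$, then $\cD u_l\le0$ on $[z_n+L,z_n^+]$, and $u_l=o(1)$ at $z_n^+$. We use the maximum principle on this interval. In both cases we obtain
\begin{equation}\label{B}
u_l\le Me^{-\mu(z-z_n-L)}+o(1)\qquad\text{on }[z_n+L,z_n^+],
\end{equation}
where $o(1)$ is uniform as $n\to\infty$.

\smallskip\noindent\emph{Step 2: $\limsup\ep_nz_n<y_0$.}
Otherwise there is a local limit at $y_0$, taken along the points $z_n$, with $\sum_Bu_l(0,0)\ge\delta$. By \eqref{S} and \eqref{B}, it satisfies $\Sigma\ge p-3\delta$ for $z\ge L$, and $u_le^{\mu z}$ is bounded for each $l\in B$. We claim that
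\begin{equation}\label{Sig}
\Sigma\ge p-3\delta\qquad\text{on }\bR^2 .
\end{equation}
We may assume that $p>0$. Let $\gamma$ be the minimum of $p-3\delta$ and of the numbers $\alpha_l(y_0)$, over all $l$ with $u_l\not\equiv0$. Then $\cD\Sigma\ge0$ wherever $\Sigma<\gamma$. Lemma~\ref{lem:tools}$(c)$, with $z_1\to-\infty$, gives $\Sigma\ge\gamma$ everywhere; this is trivial if $\gamma\le0$.

If $\gamma<p-3\delta$, then $\gamma=\alpha_l(y_0)$ for some $l\in B$ with $u_l\not\equiv0$. But then $\cD u_l\le0$, so $u_l\equiv0$ by Lemma~\ref{lem:tools}$(a)$. This contradiction proves \eqref{Sig}.

Now $\alpha_l(y_0)-\Sigma\le\sigma_l-\delta$ everywhere, for every $l\in B$. By Lemma~\ref{lem:tools}$(a)$ all these components vanish, contrary to $\sum_Bu_l(0,0)\ge\delta$.

\smallskip\noindent\emph{Step 3: continuation.}
By Step~2 and \eqref{B}, there is $\rho'>0$ such that all species of $B$ are absent on $[y_0-\rho',y_0]$. Moreover, local limits at these points satisfy $S\ge p-3\delta$.

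Suppose first that $y_0>\xi_{k+1}$, and reduce $\rho'$ so that $y_0-\rho'>\xi_{k+1}$. In a local limit at $y\in[y_0-\rho',y_0]$, the function $u_j$ solves the Fisher-KPP equation. If $p>0$, it has a positive infimum, so $u_j\equiv\alpha_j(y)$. If $p=0$, then $\alpha_j(y)\le0$ and $u_j\equiv0$. Thus $(P_y)$ holds.

Suppose now that $y_0=\xi_{k+1}$. Since $\delta$ is arbitrarily small, $(P_{y_0})$ holds. After reducing $\rho'$, we have $y_0-\rho'>\xi_{k+2}$ and $\alpha_i-\alpha_j^+>\sigma_i$ on $[y_0-\rho',y_0)$. Take $y$ in this interval, and any $z_n'$ with $\ep_nz_n'\to y$. The species of $B$ are absent at $y$, and $u_j$ obeys \eqref{up}. Hence there is $\eta>0$ such that, for any fixed $L'$, all large $n$ and then all large $t$, the $n$-th solution satisfies
\[
\cD u_i\ge r_iu_i(\sigma_i+\eta-u_i)\qquad\text{for }|z-z_n'|\le L'.
\]
By Lemma~\ref{lem:tools}$(b)$, every local limit at $y$ has $\inf u_i>0$.

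Such a limit solves the two-species system for $(u_i,u_j)$. We compare it with the ODE solution issued from $(\inf u_i,M)$ at a time that tends to $-\infty$. Along the ODE, $u_i^{1/r_i}/u_j^{1/r_j}$ grows like $e^{(\alpha_i(y)-\alpha_j(y))t}$, so the ODE solution converges to $(\alpha_i(y),0)$. Thus $u_i\equiv\alpha_i(y)$ and $u_j\equiv0$, which is $(P_y)$.

\smallskip\noindent\emph{Step 4: conclusion.}
Property $(P_y)$ now holds for all $y$. This gives the limit in the theorem. It also gives the survival of $i_1,\dots,i_m$, because $\alpha_{i_k}>0$ near $\xi_k$. Let $l$ be any other species. As in Step~1, for large $n$, $\alpha_l-\Sigma$ is less than $\sigma_l$ by a fixed margin, on $\cA_n$ and on the whole line. By Lemma~\ref{lem:tools}$(a)$, $u_l$ vanishes on $\cA_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:div}]
The niches are ordered, and $\sigma_l=\sigma=(s/s^*)^2<1$ for all $l$. A tie in \eqref{sweep} can only occur at a midpoint $(y_l+y_h)/2$. A failure of the crossing condition forces $\sigma$ to be a local maximum value of one of the piecewise polynomial functions $\alpha_l-\alpha_h^+$. So the recursion is nondegenerate for all $s$ but finitely many.

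Let $\beta_l(y)=1-(y-y_l)^2$ and $1\le k<m$. The function $\beta_{i_{k+1}}-\beta_{i_k}$ is affine, with slope $-2(y_{i_k}-y_{i_{k+1}})$. It is nonpositive at $\xi_k$, because $i_k$ maximizes $\alpha_l(\xi_k)$. It is at least $\sigma$ at $\xi_{k+1}$. Hence
\[
2(y_{i_k}-y_{i_{k+1}})(\xi_k-\xi_{k+1})\ge\sigma .
\]
The $y_l$ lie in $[0,\ell]$ and the $\xi_k$ lie in $[-1,\ell+1]$. Taking square roots, summing and using the Cauchy-Schwarz inequality, we get $(m-1)\sqrt{\sigma/2}\le\sqrt{\ell(\ell+2)}$.

Finally, if $y_l\in[\xi_{k+1},\xi_k)$, then $G_k(y_l)\le0$. This gives $\alpha_{i_k}^+(y_l)\ge1-\sigma$, that is, $|y_l-y_{i_k}|\le s/s^*$.
\end{proof}

\subsection{Equal habitats}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Choose $\sigma'$ and $\delta>0$ such that
\[
\sigma_1+5\delta<\sigma'<\min\{\max\alpha,\sigma_2,\dots,\sigma_N\}.
\]
Let $g=\sum_{l\ge2}u_l$. Let $z_n$ be the largest point at which $g\ge\delta$ for some element of $\cA_n$ at some time, with $z_n=-\infty$ if there is none.

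By Lemma~\ref{lem:tools}$(b)$, there are $L,\theta>0$ such that, for large $n$, we have $u_1\ge\theta$ on $\cA_n$ wherever $z\ge z_n+L$ and $\alpha(\ep_nz)\ge\sigma'-\delta$. We enlarge $L$, and use the compactness argument that ends the proof of Lemma~\ref{lem:range}. This gives $u_1\ge\alpha-2\delta$ wherever $z\ge z_n+L$ and $\alpha(\ep_nz)\ge\sigma'$. Hence $\alpha-\Sigma\le\sigma'$ for all $z\ge z_n+L$, and Lemma~\ref{lem:tools}$(a)$ applies to each $u_l$ with $l\ge2$. If $z_n=-\infty$, these components vanish on $\cA_n$ and $u_1$ survives, as wanted.

Suppose that $z_n$ is finite along a subsequence. By the decay of the functions $\Theta_{\ep_n}$, we may assume that $\ep_nz_n\to y\in\bR$. We obtain a local limit with $g(0,0)=\delta$, in which $u_le^{\mu_lz}$ is bounded for all $l\ge2$. Lemma~\ref{lem:tools}$(a)$ forces $p:=\alpha(y)>\sigma'$. Therefore $\theta\le u_1\le p$ for $z\ge L$.

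Let $\kappa=\frac12\min_l\mu_l$. For $z\ge L$, the function $w=p-u_1$ satisfies $\cD_1w\le-r_1\theta w+r_1pg$. By comparison, $w\le Ce^{-2\kappa z}$ there. For $z\le L$, the parabolic Harnack inequality gives $u_1\ge C^{-1}e^{-C|z|}$, uniformly in $t$. Now set
\[
h_1=u_1-p-p\log(u_1/p),\qquad h_l=u_l\quad(l\ge2).
\]
These functions are nonnegative, and by the previous bounds
\[
\mathcal E(t)=\int_\bR e^{\kappa z}\sum_{l=1}^N\frac{h_l}{r_l}\,dz
\]
is bounded on $\bR$. Moreover,
\[
\sum_{l=1}^N\frac1{r_l}\cD_lh_l\le(u_1-p+g)(p-\Sigma)=-(p-\Sigma)^2\le0 .
\]
We integrate against $e^{\kappa z}$, with a cut-off that is then removed. Since $d_l\kappa^2-s\kappa\le-s\kappa/2$ for every $l$, we find $\mathcal E'\le-(s\kappa/2)\mathcal E$. A bounded nonnegative function on $\bR$ with this property vanishes. So $g\equiv0$, which contradicts $g(0,0)=\delta$.
\end{proof}

\end{document}
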